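\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The 4D cubic NLS with random data]{A short proof of almost sure local well-posedness and scattering for the 4D cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dodson, L\"uhrmann and Mendelson proved that the cubic nonlinear Schr\"odinger equation on $\R^4$ is almost surely locally well-posed for the unit-scale randomization of any function in $H^s(\R^4)$, $\frac13<s<1$. We give a short proof in ordinary Strichartz spaces. Its main step compares the random free wave pointwise with its standard deviation, which improves Bourgain's bilinear estimate through H\"older's inequality alone. The proof also covers $s=\frac13$ and gives unconditional uniqueness. We further shorten the proof of their almost sure scattering theorem for randomized radial data with $\frac12<s<1$.
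\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
 (i\partial_t+\Delta)u=\cN(u):=\pm|u|^2u \quad\text{on } I\times\R^4,\qquad u(0)\in H^s(\R^4).
\end{equation}
The plus sign is the defocusing one. The dilations $u\mapsto\lambda u(\lambda^2t,\lambda x)$ map solutions to solutions, and they preserve both the $\dot H^1$ norm of the data and the conserved energy
\[
 \int_{\R^4}\tfrac12|\nabla u|^2\pm\tfrac14|u|^4\,dx .
\]
Thus $s=1$ is critical. Our aim is to show that the known theory for random data with $s<1$ needs very little machinery.

For data in $\dot H^1$, defocusing solutions are global and scatter, by a theorem of Ryckman-Visan~\cite{RV}. For $s<1$ the problem is ill-posed~\cite{CCT}. Since the work of Bourgain~\cite{B96} and Burq-Tzvetkov~\cite{BT}, it has been understood that random data can escape such ill-posedness. For the randomization used here, B\'enyi-Oh-Pocovnicu~\cite{BOP1,BOP2} solved \eqref{nls} locally when $s>\frac35$, using the bilinear Strichartz estimate. Dodson-L\"uhrmann-Mendelson~\cite{DLM} reached $s>\frac13$ with the lateral spaces from the theory of Schr\"odinger maps. Casteras-F\"oldes-Uraltsev~\cite{CFU1} reorganized that proof around duality and extended it to other dimensions and operators. In~\cite{CFU2} they treated rougher data by subtracting further terms of the expansion of $u$. On $\R^3$, Shen-Soffer-Wu~\cite{SSW1} placed the nonlinear part of the solution in $H^1$ for $s>\frac13$ by means of $U^p$ and $V^p$ spaces and bilinear restriction estimates.

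Almost sure scattering for randomized radial data is due to Killip-Murphy-Visan~\cite{KMV} for $s>\frac56$ and to~\cite{DLM} for $s>\frac12$. Spitz~\cite{Spitz} and Shen-Soffer-Wu~\cite{SSW2} handle rougher or non-radial data, but with different randomizations.

\subsection{Randomization procedure}
We use the unit-scale randomization of~\cite{LM,BOP1,DLM}. Fix $\psi\in C_c^\infty(\R^4)$ whose translates by $\Z^4$ sum to $1$, and let $Q_k$ be the Fourier multiplier with symbol $\psi(\xi-k)$. Let $(g_k)_{k\in\Z^4}$ be independent complex random variables of mean zero such that $\sup_k\E|g_k|^p<\infty$ for each $p<\infty$. This includes the Gaussian and sub-Gaussian variables of~\cite{DLM}. The randomization of $f\in H^s$ is the series
\[
 f^\omega:=\sum_{k\in\Z^4}g_k(\omega)\,Q_kf,
\]
which converges in $L^2_\omega H^s_x$.

\subsection{Main results}
Our principal purpose is a new proof of the following theorem.

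\begin{theorem}\label{thm:lwp}
Let $\frac13\le s<1$ and $f\in H^s(\R^4)$, and fix either sign in \eqref{nls}. Almost surely, \eqref{nls} has a solution
\[
 u\in e^{it\Delta}f^\omega+C(I;H^1(\R^4)),\qquad u(0)=f^\omega,
\]
on some open interval $I\ni0$. No other solution in $e^{it\Delta}f^\omega+C(I;\dot H^1(\R^4))$ has these data.
\end{theorem}

\begin{remark}
This contains the first main theorem of Dodson-L\"uhrmann-Mendelson \cite[Theorem~1.3]{DLM}. There $s>\frac13$, and uniqueness is asserted only within an auxiliary space. To our knowledge the case $s=\frac13$ is new.
\end{remark}

Write $u=F+v$ with $F=e^{it\Delta}f^\omega$. The difficult interaction has $F$ at a high frequency $N$ and the other two factors at lower frequencies. The bilinear estimate gains $N^{-1/2}$ in the product of $F$ with a free wave of frequency $L\ll N$, but it loses $L^{3/2}$. No such loss occurs if $F$ is replaced by its square function
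\[
 \sigma=\Bigl(\sum_k|e^{it\Delta}Q_kf|^2\Bigr)^{1/2},
\]
since each summand has Fourier support of unit size. All moments of $|F|/\sigma$ are bounded, so H\"older's inequality carries almost the whole gain over to $F$, \emph{for all low-frequency waves at once}. The fundamental theorem of calculus then lets us replace the free wave by $v$. This step uses only $v\in L^\infty_tH^1_x$ and the crude bound $\cN(u)\in L^1_tL^2_x$.

Consequently the norm in which we iterate needs no smoothing component. The proof uses no lateral spaces, maximal function or local smoothing estimates, $X^{s,b}$ spaces, or $U^p$ and $V^p$ spaces. One pointwise inequality with three terms replaces the eight trilinear estimates of~\cite{DLM}.

The closest relatives of our random bilinear estimate are obtained in~\cite{DLM,CFU1,CFU2} from directional norms. Several other ingredients are borrowed. Bounding iterates in a strong norm while contracting in a weak one is Kato's method~\cite{Kato}, used for random data in~\cite{KMV}. Lemma~\ref{lem:weight}(i) is an elementary substitute for the transference principle of~\cite{HHK}. Lemma~\ref{lem:weight}(ii) follows Rodnianski-Schlag~\cite{RS}, and the uniqueness argument follows \cite[Section~16]{CKSTT}.

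We also reprove the scattering result \cite[Theorem~1.9]{DLM}.

\begin{theorem}\label{thm:scat}
Let $\frac12<s<1$ and let $f\in H^s(\R^4)$ be radial. Almost surely, the defocusing equation \eqref{nls} has exactly one solution $u\in e^{it\Delta}f^\omega+C(\R;\dot H^1(\R^4))$ with $u(0)=f^\omega$, and there are $v^\pm\in\dot H^1(\R^4)$ for which
\[
 \|u(t)-e^{it\Delta}(f^\omega+v^\pm)\|_{\dot H^1}\to0\qquad\text{as }t\to\pm\infty.
\]
\end{theorem}

The plan, an energy bound followed by perturbation theory, is that of~\cite{Poc,KMV,DLM}. We replace the approximate Morawetz estimate for $v$ and the double bootstrap of~\cite{KMV,DLM} by the exact Lin-Strauss inequality for $u$. That $u$ is regular enough for a Morawetz estimate when $s>\frac12$ is remarked in~\cite{SSW2}.

\begin{remark}
In~\cite{DLM}, Theorem~\ref{thm:scat} is deduced from a conditional scattering criterion formulated in lateral spaces. We neither use nor reprove that criterion, and we do not discuss the appendix of~\cite{DLM} on the wave equation.
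\end{remark}

\noindent\emph{Organization of the paper.} Section~\ref{sec:prelim} recalls standard tools. Sections~\ref{sec:frame} and~\ref{sec:tri} contain the deterministic estimates, and Section~\ref{sec:as} the probabilistic ones. Theorem~\ref{thm:lwp} is proved in Section~\ref{sec:lwp}. Subsection~\ref{sec:asrad} and Section~\ref{sec:scat} serve only Theorem~\ref{thm:scat}.

\section{Notation and preliminaries}\label{sec:prelim}

The letters $K,L,N$ denote elements of $\{1,2,4,\dots\}$. Fix a smooth radial $0\le\varphi\le1$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $P_{\le N}$ have symbol $\varphi(\xi/N)$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We abbreviate $u_N=P_Nu$, $u_{\le N}=P_{\le N}u$ and $u_{>N}=u-u_{\le N}$. Space-time norms are over $I\times\R^4$, where $I\ni0$ is an interval, unless we say otherwise. The Duhamel operator is
\[
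 \cD h(t):=-i\int_0^te^{i(t-\tau)\Delta}h(\tau)\,d\tau .
\]
A solution of \eqref{nls} is a function with $u=e^{it\Delta}u(0)+\cD\cN(u)$. As usual, $\dot H^1$ is regarded as a subspace of $L^4$.

The Strichartz estimates~\cite{KT} state that
\[
 \|e^{it\Delta}\phi\|_{L^q_tL^r_x}\lesssim\|\phi\|_2,\qquad
 \|\cD h\|_{L^q_tL^r_x}\lesssim\|h\|_{L^{\tilde q'}_tL^{\tilde r'}_x}
\]
whenever $q,\tilde q\ge2$ and $\frac1q+\frac2r=\frac1{\tilde q}+\frac2{\tilde r}=1$. Moreover $\cD h\in C_tL^2_x$. We always place $h$ in $L^1_tL^2_x$, $L^{3/2}_{t,x}$ or $L^2_tL^{4/3}_x$. Next we recall Bourgain's bilinear estimate~\cite{B98}, with its usual proof.

\begin{lemma}\label{lem:bil}
Suppose that the supports of $\hat\phi_1$ and $\hat\phi_2$ are at distance $\gtrsim N$, and that the first lies in a ball of radius $\lesssim L$ with any center. Then
\[
 \|e^{it\Delta}\phi_1\,e^{it\Delta}\phi_2\|_{L^2_{t,x}(\R\times\R^4)}\lesssim L^{3/2}N^{-1/2}\|\phi_1\|_2\|\phi_2\|_2 .
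\]
\end{lemma}

\begin{proof}
The space-time Fourier transform of the product is a constant times
\[
 \int\hat\phi_1(\xi_1)\hat\phi_2(\xi-\xi_1)\,\delta\bigl(\tau+|\xi_1|^2+|\xi-\xi_1|^2\bigr)\,d\xi_1 .
\]
The measure here is the surface measure of a sphere divided by $2|\xi_1-(\xi-\xi_1)|$. A sphere meets a ball of radius $L$ in area $O(L^3)$, so the support of the integrand has measure $O(L^3/N)$. Apply Cauchy-Schwarz and integrate in $(\tau,\xi)$.
\end{proof}

\begin{lemma}[Christ-Kiselev~\cite{CK}]\label{lem:CK}
Let $1\le p<q<\infty$, and let $T(t,\tau)\colon B_1\to B_2$ be a bounded, strongly measurable family of operators between Banach spaces. If $G\mapsto\int_IT(t,\tau)G(\tau)\,d\tau$ has norm $A$ from $L^p(I;B_1)$ to $L^q(I;B_2)$, then $G\mapsto\int_0^tT(t,\tau)G(\tau)\,d\tau$ has norm $\lesssim_{p,q}A$.
\end{lemma}

Finally, Khintchine's inequality in the form of Marcinkiewicz and Zygmund gives
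\begin{equation}\label{khin}
 \E\Bigl|\sum_kc_kg_k\Bigr|^p\lesssim_p\Bigl(\sum_k|c_k|^2\Bigr)^{p/2},\qquad 2\le p<\infty .
\end{equation}

\section{Functional framework}\label{sec:frame}

We use the two norms
\[
 \|v\|_S:=\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^3_{t,x}},\qquad \|v\|_X:=\sum_NN\|v_N\|_S .
\]
By interpolation, $S$ controls $L^6_tL^{12/5}_x$. Bernstein's inequality therefore gives $\|v_N\|_{L^6_{t,x}}\lesssim N\|v_N\|_S$ and $\|v_N\|_{L^3_tL^6_x}\lesssim N^{2/3}\|v_N\|_S$. Summing geometric series, we get
\begin{equation}\label{emb}
 \|v\|_{L^6_{t,x}}+\sum_NN\|v_{>N}\|_{L^3_{t,x}}+\sum_NN^{1/3}\|v_{>N}\|_{L^3_tL^6_x}\lesssim\|v\|_X .
\end{equation}

The next definition lists all that the local theory needs from the random wave.

\begin{definition}
A free wave $F=e^{it\Delta}F(0)$ is \emph{good} if there is $\Lambda\ge1$ such that, on $\R\times\R^4$ and for all $N$,
\begin{align}
 \|F_N(0)\|_2+\|F_N\|_{L^6_{t,x}}&\le\Lambda N^{-1/3},\label{G1}\\
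 \sum_LL\,\|F_{>L}\|_{L^3_tL^6_x}^3&\le\Lambda,\label{G2}\\
 \|F_{>N}\,e^{it\Delta}\phi\|_{L^2_{t,x}}&\le\Lambda N^{-4/5}\|\phi\|_2\quad\text{if }\operatorname{supp}\hat\phi\subset\{|\xi|\le N/2\}.\label{G3}
\end{align}
\end{definition}

By \eqref{G1}, a good wave belongs to $L^6_{t,x}(\R\times\R^4)$. The following lemma passes weighted $L^2$ bounds from free waves to Duhamel integrals.

\begin{lemma}\label{lem:weight}
Let $\rho$ be a measurable function on $I\times\R^4$.
\begin{itemize}
\item[(i)] Suppose that $\|\rho\,e^{it\Delta}\phi\|_{L^2_{t,x}}\le B\|\phi\|_2$ for all $\phi$ with Fourier support in a given ball. If $y=e^{it\Delta}y_0+\cD h$, where $y_0$ and $h(t)$ have Fourier support in that ball, then
\[
 \|\rho y\|_{L^2_{t,x}}\le B\,W(y),\qquad W(y):=\bigl(\|y_0\|_2^2+2\|y\|_{L^\infty_tL^2_x}\|h\|_{L^1_tL^2_x}\bigr)^{1/2}.
\]
\item[(ii)] Suppose that $\rho$ is bounded and $\|\rho\,e^{it\Delta}P_N\phi\|_{L^2_{t,x}}\le B\|\phi\|_2$ for all $\phi\in L^2$. Then
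\[
 \|P_N\cD(\rho G)\|_S\lesssim B\|G\|_{L^2_{t,x}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\partial_\tau\bigl(e^{i(t-\tau)\Delta}y(\tau)\bigr)=-ie^{i(t-\tau)\Delta}h(\tau)$. Because the frequencies are bounded, this may be evaluated at any point $x$. Differentiating $|e^{i(t-\tau)\Delta}y(\tau)|^2$ in $\tau$ and integrating from $0$ to $t$ yields the pointwise bound
\[
 |y(t)|^2\le|e^{it\Delta}y_0|^2+2\int_I|e^{i(t-\tau)\Delta}y(\tau)|\,|e^{i(t-\tau)\Delta}h(\tau)|\,d\tau .
\]
Multiply by $|\rho|^2$ and integrate in $(t,x)$. For each $\tau$, use Cauchy-Schwarz and apply the hypothesis to $e^{-i\tau\Delta}y(\tau)$ and $e^{-i\tau\Delta}h(\tau)$.

(ii) By duality, $\|\int_Je^{-i\tau\Delta}P_N(\rho G)\,d\tau\|_2\le B\|G\|_{L^2_{t,x}}$ for every interval $J\subset I$. This gives the $L^\infty_tL^2_x$ bound. By the Strichartz estimate, it also shows that $G\mapsto\int_Ie^{i(t-\tau)\Delta}P_N(\rho G)\,d\tau$ has norm $\lesssim B$ from $L^2_tL^2_x$ to $L^3_tL^3_x$. Lemma~\ref{lem:CK} gives the $L^3_{t,x}$ bound.
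\end{proof}

\section{The trilinear estimate}\label{sec:tri}

\begin{proposition}\label{prop:tri}
Let $F$ be good. There are numbers $\varepsilon_K$, depending only on $F$ and tending to $0$ as $K\to\infty$, with the following property. Suppose that $I$ is bounded, $0<\eta\le1$, and
\begin{equation}\label{ball}
 \|F\|_{L^6_{t,x}}\le\eta,\qquad \|v\|_X\le\eta,\qquad v=\cD h\ \text{ with }\ \|h\|_{L^1_tL^2_x}\le1 .
\end{equation}
Then, for all $K\ge4$ and with an absolute constant $C$,
\[
 \|\cD\cN(F+v)\|_X\le C\eta^3\bigl(1+K|I|^{1/2}\bigr)+\varepsilon_K .
\]
\end{proposition}

\begin{proof}
Let $u=F+v$. By \eqref{emb} we have $\|u\|_{L^6_{t,x}}\lesssim\eta$, and so
\begin{equation}\label{crude}
 \|\cN(u)\|_{L^1_tL^2_x}\le|I|^{1/2}\|u\|_{L^6_{t,x}}^3\lesssim|I|^{1/2}\eta^3 .
\end{equation}
Hence the frequencies below $16K$ contribute $O(K|I|^{1/2}\eta^3)$. It remains to estimate
\begin{equation}\label{tail}
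 \sum_{N\ge K}N\|P_{16N}\cD\cN(u)\|_S .
\end{equation}
The function $\cN(u_{\le N})$ has Fourier support in $\{|\xi|\le6N\}$, so $P_{16N}$ annihilates it and we may subtract it from $\cN(u)$. The difference is $O(|u_{>N}|^3+|u_{>N}||u|^2)$. Splitting $u=u_{>N/4}+u_{\le N/4}$ gives
\begin{equation}\label{pointwise}
 |\cN(u)-\cN(u_{\le N})|\lesssim\bigl(|u_{>N}|^3+|u_{>N/4}|^3\bigr)+|v_{>N}||u_{\le N/4}|^2+|F_{>N}||u_{\le N/4}|^2 .
\end{equation}
A function dominated by a finite sum of non-negative functions splits into pieces dominated by the summands. We may therefore treat the three terms separately.

We place the first term in $L^1_tL^2_x$ and the second in $L^{3/2}_{t,x}$. By H\"older's inequality and \eqref{emb}, they contribute to \eqref{tail} at most a constant times
\[
 \sum_{N\ge K/4}\Bigl(N\|u_{>N}\|^3_{L^3_tL^6_x}+N\|v_{>N}\|_{L^3_{t,x}}\|u\|_{L^6_{t,x}}^2\Bigr)
 \lesssim\eta^3+\sum_{N\ge K/4}N\|F_{>N}\|^3_{L^3_tL^6_x}.
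\]

For the third term, let $y$ run over the $O(\log N)$ functions $F_L$ and $v_L$ with $L\le N/4$. Each is bounded, by Bernstein's inequality. By Cauchy-Schwarz,
\begin{equation}\label{diag}
 |F_{>N}||u_{\le N/4}|^2\lesssim\log N\sum_y|y|\,|F_{>N}\,y| .
\end{equation}
Lemma~\ref{lem:weight}(i) with $\rho=F_{>N}$, together with \eqref{G3}, gives
\[
 \|F_{>N}\,y\|_{L^2_{t,x}}\le\Lambda N^{-4/5}W(y).
\]
Now let $w=e^{it\Delta}P_{16N}\phi$ with $\|\phi\|_2=1$. We can estimate $yw$ by Lemmas~\ref{lem:bil} and~\ref{lem:weight}(i) with $\rho=w$, or by H\"older's inequality with $\|w\|_{L^3_{t,x}}\lesssim1$. Thus
\[
 \|yw\|_{L^2_{t,x}}\lesssim B(y):=\min\bigl\{L^{3/2}N^{-1/2}W(y),\ \|y\|_{L^6_{t,x}}\bigr\}.
\]
By Lemma~\ref{lem:weight}(ii) with $\rho=y$, every $g$ with $|g|\le|y|\,|F_{>N}\,y|$ satisfies
\[
 \|P_{16N}\cD g\|_S\lesssim\Lambda N^{-4/5}\,W(y)B(y).
\]
From \eqref{ball} we have $W(v_L)\lesssim L^{-1/2}$ and $\|v_L\|_{L^6_{t,x}}\lesssim1$. From \eqref{G1}, both $W(F_L)$ and $\|F_L\|_{L^6_{t,x}}$ are at most $\Lambda L^{-1/3}$. Using $\min\{a,1\}\le a^\theta$ with $\theta=\frac12$ and $\theta=\frac49$, we find
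\begin{align*}
 W(v_L)B(v_L)&\lesssim L^{-1/2}\min\{LN^{-1/2},1\}\le N^{-1/4},\\
 W(F_L)B(F_L)&\le\Lambda^2L^{-2/3}\min\{L^{3/2}N^{-1/2},1\}\le\Lambda^2N^{-2/9}.
\end{align*}
Since $\frac45+\frac29=1+\frac1{45}$, the term \eqref{diag} contributes $O(\Lambda^3N^{-1/45}\log^2N)$ to the $N$-th summand of \eqref{tail}. The proposition follows with
\[
 \varepsilon_K:=C\sum_{N\ge K/4}\Bigl(N\|F_{>N}\|^3_{L^3_tL^6_x(\R\times\R^4)}+\Lambda^3N^{-1/45}\log^2N\Bigr),
\]
which tends to $0$ by \eqref{G2}.
\end{proof}

\section{Almost sure bounds for the free evolution}\label{sec:as}

In this section $F=e^{it\Delta}f^\omega$, space-time norms are over $\R\times\R^4$, and constants may depend on $\|f\|_{H^s}$. Note that randomization commutes with Fourier multipliers.

\subsection{Bounds for the proof of Theorem~\ref{thm:lwp}}

\begin{proposition}\label{prop:good}
If $f\in H^{1/3}(\R^4)$, then $F$ is almost surely good.
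\end{proposition}

\begin{proof}
For $b\in L^2$ let $\sigma[b]:=(\sum_k|e^{it\Delta}Q_kb|^2)^{1/2}$. Bernstein's inequality holds for $Q_kb$ with a constant independent of $k$. Combining it with the inequalities of Minkowski and Strichartz, we get for $q\in\{3,6\}$
\[
 \|\sigma[b]\|_{L^q_tL^6_x}^2\le\sum_k\|e^{it\Delta}Q_kb\|^2_{L^q_tL^6_x}\lesssim\sum_k\|Q_kb\|_2^2\lesssim\|b\|_2^2 .
\]
By \eqref{khin} and Minkowski's inequality, $\|e^{it\Delta}b^\omega\|_{L^6_\omega L^q_tL^6_x}+\|b^\omega\|_{L^2_\omega L^2_x}\lesssim\|b\|_2$. Taking $b=f_N$ and $b=f_{>N}$ gives
\begin{gather*}
 \E\sum_NN^{2/3}\bigl(\|F_N(0)\|_2^2+\|F_N\|_{L^6_{t,x}}^2\bigr)\lesssim\|f\|_{H^{1/3}}^2,\\
 \E\sum_NN\|F_{>N}\|^3_{L^3_tL^6_x}\lesssim\Bigl(\sum_NN^{2/3}\|f_{>N}\|_2^2\Bigr)^{3/2}\lesssim\|f\|_{H^{1/3}}^3 .
\end{gather*}
So \eqref{G1} and \eqref{G2} hold almost surely for some $\Lambda$.

For \eqref{G3}, put $\sigma_N=\sigma[f_{>N}]$ and define $H_N$ by
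\[
 |F_{>N}|=\sigma_N^{19/20}H_N^{1/20}.
\]
Where $\sigma_N$ vanishes, so does $F_{>N}$, and we set $H_N=0$. By \eqref{khin} with $p=120$ we have $\E H_N^6\lesssim\sigma_N^6$ pointwise. Therefore
\[
 \E\sum_NN\|H_N\|_{L^6_{t,x}}^6\lesssim\sum_NN\|f_{>N}\|_2^6\lesssim\sum_NN^{-1}<\infty .
\]
Hence, almost surely, $\|H_N\|_{L^6_{t,x}}\lesssim_\omega N^{-1/6}$ for all $N$. Fix such an $\omega$. Let $z=e^{it\Delta}\phi$, where $\|\phi\|_2=1$ and $\operatorname{supp}\hat\phi\subset\{|\xi|\le N/2\}$. Lemma~\ref{lem:bil} with $\phi_1=Q_kf_{>N}$ and $L=1$ gives
\[
 \|\sigma_Nz\|_{L^2_{t,x}}^2=\sum_k\|(e^{it\Delta}Q_kf_{>N})\,z\|_{L^2_{t,x}}^2\lesssim N^{-1}\|f_{>N}\|_2^2\lesssim N^{-5/3}.
\]
By H\"older's inequality and $\|z\|_{L^3_{t,x}}\lesssim1$, we conclude that
\[
 \|F_{>N}\,z\|_{L^2_{t,x}}\le\|\sigma_Nz\|_{L^2_{t,x}}^{19/20}\bigl(\|H_N\|_{L^6_{t,x}}\|z\|_{L^3_{t,x}}\bigr)^{1/20}\lesssim_\omega N^{-\frac{19}{24}-\frac1{120}}=N^{-4/5}.\qedhere
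\]
\end{proof}

\subsection{Bounds for the proof of Theorem~\ref{thm:scat}}\label{sec:asrad}
Here we need the classical local smoothing estimate~\cite{CS,Sj,Ve} in the form
\begin{equation}\label{ls}
 \|\jb x^{-3/4}\nabla e^{it\Delta}\phi\|_{L^2_{t,x}}\lesssim\|\phi\|_{\dot H^{1/2}} .
\end{equation}
We also need the weighted Bernstein inequality
\begin{equation}\label{wb}
 \|\jb x^{1/2}P_{\le N}\phi\|_\infty\lesssim N^{4/r}\|\jb x^{1/2}\phi\|_r,\qquad 1\le r\le\infty .
\end{equation}
It follows by inserting $\jb x\lesssim\jb{x-y}\jb y$ into the convolution and applying H\"older's inequality.

\begin{proposition}\label{prop:rad}
Let $s>\frac12$ and let $f\in H^s(\R^4)$ be radial. Almost surely,
\begin{equation}\label{radbounds}
 \nabla F\in L^2_tL^4_x,\qquad \jb x^{1/2}\nabla F\in L^2_tL^\infty_x,\qquad F\in L^2_tL^\infty_x\cap L^6_{t,x},\qquad f^\omega\in H^{1/2}\cap L^4 .
\end{equation}
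\end{proposition}

\begin{proof}
Fix $N$ and $t$. Let $G=\nabla e^{it\Delta}f_N$, $\sigma^2=\sum_k|Q_kG|^2$ and $m=\|\jb x^{-3/4}G\|_2$. Up to a constant, the $Q_kG(x)$ are the Fourier coefficients of the $2\pi\Z^4$-periodization of $\check\psi(\cdot)G(x-\cdot)$. As in \cite[Lemma~2.8]{KMV}, Parseval and Cauchy-Schwarz give $\sigma^2\lesssim|\check\psi|*|G|^2$. It follows that $\|\jb x^{-3/4}\sigma\|_2\lesssim m$ and
\[
 \jb x^{3/2}\sigma(x)^2\lesssim\int\jb{x-y}^{-5}\jb y^{3/2}|G(y)|^2\,dy\lesssim m^2 .
\]
In the last step we used that $|G|$ is radial. This lets us replace $\jb{x-y}^{-5}$ by its mean over the sphere of radius $|y|$ about the origin, which is $O(\jb y^{-3})$.

By H\"older's inequality, $\|\jb x^{3/4-3/r}\sigma\|_r\lesssim m$ for $2\le r<\infty$. Now \eqref{khin} and \eqref{ls} give
\[
 \E\|\jb x^{3/4-3/r}\nabla F_N\|^2_{L^2_tL^r_x}\lesssim_r\int_\R m^2\,dt\lesssim N^{1-2s}.
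\]
For the first claim, take $r=4$ and sum over $N$. For the second, take $r\ge12$ with $\frac4r<s-\frac12$, apply \eqref{wb} to $\nabla F_N=P_{\le2N}\nabla F_N$, and sum. The third follows from $\|F\|_{L^\infty_x}\lesssim\|F\|_{L^4_x}+\|\nabla F\|_{L^\infty_x}$, the Strichartz estimates and Proposition~\ref{prop:good}. Finally, $f^\omega\in H^s$ almost surely, and $\|f^\omega\|_{L^4_\omega L^4_x}^2\lesssim\sum_k\|Q_kf\|_4^2\lesssim\|f\|_2^2$ by \eqref{khin}.
\end{proof}

\section{Almost sure local well-posedness}\label{sec:lwp}

We settle uniqueness first.

\begin{lemma}\label{lem:uniq}
Let $u\in L^6_{t,x}(I\times\R^4)$ and $z\in C(I;\dot H^1)$ with $z(0)=0$. If $u$ and $u+z$ both solve \eqref{nls}, then $z=0$.
\end{lemma}

\begin{proof}
Suppose that $z(t_0)=0$, and take all norms over a compact neighborhood $J$ of $t_0$ in $I$. We have
\[
 |\cN(u+z)-\cN(u)|\lesssim|u|^2|z|+|z|^3\lesssim|u|^3+|z|^3\in L^1_tL^2_x+L^2_tL^{4/3}_x .
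\]
By the Strichartz estimates, $\zeta:=\|z\|_{L^3_{t,x}}+\|z\|_{L^2_tL^4_x}$ is finite. Placing $|u|^2|z|$ in $L^{3/2}_{t,x}$ and $|z|^3$ in $L^2_tL^{4/3}_x$, we then obtain
\[
 \zeta\lesssim\bigl(\|u\|_{L^6_{t,x}}^2+\|z\|_{L^\infty_tL^4_x}^2\bigr)\zeta .
\]
The bracket tends to $0$ as $J$ shrinks to $t_0$, so $z$ vanishes near $t_0$. Thus $\{t:z(t)=0\}$ is open and closed in $I$, and it contains $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
By Proposition~\ref{prop:good} we may assume that $F=e^{it\Delta}f^\omega$ is good. Let $\eta>0$ be a small absolute constant. Choose $K\ge4$ with $\varepsilon_K\le\eta/2$. Then choose an open interval $I\ni0$ with $|I|\le K^{-2}$ and $\|F\|_{L^6_{t,x}(I\times\R^4)}\le\eta$. Set
\[
 \Phi(v):=\cD\cN(F+v),\qquad v^0:=0,\qquad v^{n+1}:=\Phi(v^n).
\]
By Proposition~\ref{prop:tri}, \eqref{crude} and induction, every $v^n$ satisfies \eqref{ball}. If $\|v\|_X,\|v'\|_X\le\eta$, then H\"older's inequality and \eqref{emb} give
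\begin{equation}\label{contr}
 \|\Phi(v)-\Phi(v')\|_S\lesssim\|\cN(F+v)-\cN(F+v')\|_{L^{3/2}_{t,x}}\lesssim\eta^2\|v-v'\|_{L^3_{t,x}} .
\end{equation}
Hence $v^n$ converges in $S$ to some $v\in C(I;L^2)$. Fatou's lemma gives $\|v\|_X\le\eta$, and then \eqref{contr} gives $\Phi(v)=v$. Since $\|v\|_X<\infty$, the series $\sum_Nv_N$ converges in $H^1$ uniformly on $I$, so $v\in C(I;H^1)$. Thus $u=F+v$ is the required solution. It belongs to $L^6_{t,x}$, and uniqueness follows from Lemma~\ref{lem:uniq}.
\end{proof}

\section{Almost sure scattering for radial data}\label{sec:scat}

From now on $\cN(u)=|u|^2u$. We quote two facts about the deterministic equation. First, by Ryckman-Visan~\cite{RV}, each $U(0)\in\dot H^1$ generates a global solution with $\|\nabla U\|_{S(\R)}\le C(\|U(0)\|_{\dot H^1})$. If $U(0)\in H^\infty:=\bigcap_jH^j$, then $U\in C(\R;H^\infty)$, and mass and energy are conserved. Second, such solutions obey the Lin-Strauss Morawetz inequality (\cite{LS}; see \cite[Section~3.5]{Tao} for this form)
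\begin{equation}\label{mor}
 \int_\R\int_{\R^4}\frac{|U|^4}{|x|}\,dx\,dt\lesssim\sup_t\|U(t)\|_{\dot H^{1/2}}^2 .
\end{equation}
The first fact has the following standard consequence; compare~\cite{CKSTT,RV}.

\begin{lemma}\label{lem:stab}
For each $R>0$ there is $\varepsilon>0$ with the following property. Let $J$ be a compact interval, and let $v\in C(J;H^\infty)$ solve $(i\partial_t+\Delta)v=\cN(v)+e$ with $\|v\|_{L^\infty_t\dot H^1_x}\le R$ and $\|\nabla e\|_{L^2_tL^{4/3}_x}\le\varepsilon$ on $J$. Then $\|\nabla v\|_{S(J)}\lesssim_R1$.
\end{lemma}

\begin{proof}
Let $U$ be the global solution that equals $v$ at $\min J$, and let $z=v-U$. Fix a small absolute $\delta>0$. Divide $J$ into $O_R(1)$ intervals $[t_j,t_{j+1}]$ on which $\|U\|_{L^6_{t,x}}+\|\nabla U\|_{L^3_{t,x}}\le\delta$. For $t$ in such an interval, the Strichartz, H\"older and Sobolev inequalities show that $\zeta=\|\nabla z\|_{S([t_j,t])}$ satisfies
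\[
 \zeta\lesssim\|\nabla z(t_j)\|_2+\varepsilon+(\delta+\zeta)^2\zeta .
\]
By continuity in $t$, we get $\zeta\lesssim\|\nabla z(t_j)\|_2+\varepsilon$ whenever the right side is small. If $\varepsilon$ is small in terms of $R$, this applies to all $j$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
Fix $\omega$ for which \eqref{radbounds} holds. Let $u^N$ be the global solution with data $P_{\le N}f^\omega\in H^\infty$, and put $v^N=u^N-F_{\le N}$. By Young's inequality and \eqref{wb}, $F_{\le N}$ obeys \eqref{radbounds} uniformly in $N$. Constants below may depend on $\omega$ but not on $N$. In the first two steps we write $u,v,F$ for $u^N,v^N,F_{\le N}$.

\smallskip
\noindent\emph{Step 1: the energy bound.} Consider the modified energy (compare~\cite{OOP,DLM})
\[
 \cE(t):=\tfrac12\|\nabla v(t)\|_2^2+\tfrac14\|u(t)\|_4^4,\qquad A:=1+\sup_{t\in\R}\cE(t).
\]
The quantity $A$ is finite by conservation of the energy of $u$, and $\cE(0)\lesssim1$. Conservation of mass gives $\|v(t)\|_2\lesssim1$. Hence
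\[
 \|u(t)\|_{\dot H^{1/2}}^2\lesssim1+\|v(t)\|_2\|\nabla v(t)\|_2\lesssim A^{1/2},
\]
and \eqref{mor} yields $\||x|^{-1/2}u^2\|_{L^2_{t,x}}\lesssim A^{1/4}$. Since $-\Delta v+\cN(u)=i\partial_tv$, the terms containing $\partial_tv$ cancel in $\cE'$. What remains is $\cE'=\operatorname{Re}\int\cN(u)\,\overline{i\Delta F}\,dx$. Integrating by parts gives $|\cE'|\lesssim\int|u|^2(|\nabla v|+|\nabla F|)|\nabla F|\,dx$. Therefore
\begin{align*}
 A&\lesssim1+\||x|^{-1/2}u^2\|_{L^2_{t,x}}\|\nabla v\|_{L^\infty_tL^2_x}\||x|^{1/2}\nabla F\|_{L^2_tL^\infty_x}+\|u\|_{L^\infty_tL^4_x}^2\|\nabla F\|_{L^2_tL^4_x}^2\\
 &\lesssim A^{3/4},
\end{align*}
and so $A\lesssim1$.

\smallskip
\noindent\emph{Step 2: space-time bounds.} The error $e=\cN(u)-\cN(v)$ satisfies
\[
 |\nabla e|\lesssim|u|^2|\nabla F|+|F|(|u|+|v|)|\nabla v| .
\]
By Step 1 and \eqref{radbounds}, $\|\nabla e\|_{L^2_tL^{4/3}_x}\lesssim\|\nabla F\|_{L^2_tL^4_x}+\|F\|_{L^2_tL^\infty_x}\lesssim1$ on $\R\times\R^4$. Divide $\R$ into $O(1)$ intervals on which this norm of $\nabla e$ is small, and apply Lemma~\ref{lem:stab} to their compact subintervals. With Sobolev's inequality, this gives
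\begin{equation}\label{unif}
 \|\nabla v^N\|_{S(\R)}+\|u^N\|_{L^6_{t,x}(\R\times\R^4)}+\|u^N\|_{L^\infty_tL^4_x(\R\times\R^4)}\lesssim1 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the limit.} Given $L$ and $N$, divide $\R$ into $O(1)$ intervals on which $u^L$ and $u^N$ are small in $L^6_{t,x}$. Arguing as in \eqref{contr} on each of them, we get
\[
 \|u^L-u^N\|_{S(\R)}\lesssim\|(P_{\le L}-P_{\le N})f^\omega\|_2 .
\]
So $u^N$ converges in $S(\R)$ to some $u=F+v$, where again $F=e^{it\Delta}f^\omega$. The limit inherits \eqref{unif}. It solves \eqref{nls}, because $\cN(u^N)-\cN(u)\to0$ in $L^{3/2}_{t,x}$. Finally,
\[
 |\nabla\cN(u)|\lesssim|u|^2|\nabla v|+|u|^2|\nabla F|\in\bigl(L^{3/2}_{t,x}+L^2_tL^{4/3}_x\bigr)(\R\times\R^4).
\]
By the Strichartz estimates, $e^{-it\Delta}v(t)$ is continuous in $\dot H^1$ and has limits $v^\pm$ there as $t\to\pm\infty$. Uniqueness follows from Lemma~\ref{lem:uniq}.
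\end{proof}

\end{document}
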